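\documentclass[11pt]{scrartcl}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\ind}{\mathbf{1}}

\title{A first-moment proof of almost sure badness \\ for Widom-Rowlinson models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} Bergmann, Kissel and K\"ulske proved that on a Cayley tree of order $d\geq 4$ the intermediate measure of the soft-core Widom-Rowlinson model, evolved under independent spin flips, has bad configurations of full measure once repulsion, activity and time are large. We give a short, self-contained proof. It replaces subtree percolation and the worst-case analysis of boundary fields by one estimate on the expectation of a likelihood ratio.

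The argument gives explicit constants and works for every $d\geq 2$, which settles the cases $d=2,3$ left open by these authors. It also reaches the exact threshold: almost all configurations are bad at large times if and only if $d\theta>1$, where $\theta$ is the second eigenvalue of the transition matrix of the initial measure.
\end{abstract}

\section{Introduction}

A Gibbs measure can lose the Gibbs property when its spins are flipped independently for some time. This was discovered for the low-temperature Ising model on the lattice by van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR}. The loss is witnessed by \emph{bad configurations}, at which conditional probabilities remain sensitive to arbitrarily distant spins.

On trees the bad configurations can be abundant. For the free state of the low-temperature Ising model, every configuration is bad at large times \cite{EEIK}. Bergmann, K\"ulske and Schubert \cite{BKS} recently proved the same for certain unstable boundary laws of the three-state Potts model, and showed that stable boundary laws of general finite-alphabet models lead back to the Gibbs property. The dynamics in these works mixes all spin values, so that at large times each conditioned spin is a weak perturbation.

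The Widom-Rowlinson model has particles of two signs as well as holes. Its dynamics acts on the signs only, and a hole cuts the flow of information at all times. With hard-core repulsion, bad sets of full measure occur in the continuum and on the lattice \cite{JK,KK}. For soft-core repulsion on a Cayley tree of order $d\geq4$, full-measure badness of the time-evolved intermediate measure is the main theorem of Bergmann, Kissel and K\"ulske \cite[Theorem 2.6]{BKK}.

Their proof, the only one we know of, has three parts. A configuration is first shown to be bad if it contains an occupied subtree of order $s>(d+1)/2$. This uses a worst-case bound for the branches outside the subtree and the asymptotics of the critical field of the Ising model. A second fixed point analysis shows that subtrees of order $d-1$ occur at high activity. Finally, a renewal construction gives a zero-one law. The first two parts fit together only for $d\geq4$. The authors ask about $d=2,3$, and suggest that typical influences might give better estimates than worst-case ones \cite[Remark 2.11]{BKK}.

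\subsection*{Results and some proof ideas}

We show that averaging makes the proof much shorter, and removes the restriction on $d$ at the same time. Theorem \ref{thm:main} gives almost sure badness for all $d\geq2$, repulsion $\beta\geq3$, activity $\lambda\geq2^{d+3}$ and time $t\geq1$.

The proof follows the likelihood ratio $R_i$ of a minus against a plus at site $i$ at time zero, given the spins of the descendants of $i$ at time $t$. This ratio is a product over the children of $i$. Each factor is a concave function of the ratio at the child, and we bound it by its tangent line at $1$. The resulting product has conditionally independent affine factors, so its expectation can be computed. Up to a factor $(\tanh t)^{\pm1}$ in the argument, one step of the recursion becomes one application of
\[
g(s)=(1-\theta+\theta s)^d,
\]
the offspring generating function of percolation with parameter $\theta$. If $d\theta>1$, then $g(r)<r$ for some $r<1$, and at large times the bound $\EE R_i\leq r$ passes from each generation to the previous one. The same inequality shows that an annulus of plus signs produces this bound to begin with. Holes and finite branches need no separate treatment, and no subtree has to be found.

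Several ingredients are borrowed. The two-layer picture is that of \cite{EFHR}. Selecting a phase by an annulus goes back to \cite{EFS}, and was combined with the tree recursion in \cite{EEIK,BKK}. Our last step, independent trials behind holes, is the easy half of the zero-one law of \cite{BKK}. The recursion and its concavity properties are classical \cite{Lyons,PemPer}; ratios like $R_i$ are estimated in \cite{MSW}, and in a random environment in \cite{CM}. The condition $d\theta>1$ is the threshold of Lyons \cite{Lyons} for the zero-field Ising model on the occupied cluster, and phase coexistence in a weak field on diluted nonamenable graphs is studied in \cite{HSS}. Our contribution is to use the averaged tangent bound for the whole badness estimate. No result of these papers is assumed in the proofs.

Section \ref{sec:model} contains the definitions and results, and Section \ref{sec:badness} the complete proof of the main theorem. Section \ref{sec:goodness} is a complement which shows that the condition $d\theta>1$ cannot be weakened.

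\section{Model and main results}
\label{sec:model}

\subsection{Definitions and notation}

\subsubsection{The intermediate measure}

Let $(V,E)$ be the Cayley tree of order $d\geq2$, in which every vertex has $d+1$ neighbours. Fix a root $o$, write $|i|$ for the distance from $o$ to $i$, and put $D_n=\{i:|i|\leq n\}$. For $i\neq o$ let $C(i)$ be the set of the $d$ children of $i$, and $T_i$ the set of all its descendants, \emph{excluding} $i$.

The soft-core Widom-Rowlinson model with repulsion $\beta>0$ and activity $\lambda>0$ lives on $\Omega=\{-1,0,1\}^V$, with $0$ denoting a hole. Its formal Hamiltonian is
\[
\beta\sum_{\{i,j\}\in E}\ind_{\{\omega_i\omega_j=-1\}}-\log\lambda\sum_{i\in V}\omega_i^2 .
\]
The \emph{intermediate measure} $\mu^{\#}_{\beta,\lambda}$ is the tree-indexed Markov chain of its homogeneous, spin-flip symmetric boundary law \cite{KKR,BKK}. Explicitly, put $a=e^{-\beta}$ and let $z$ be the positive solution of
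\begin{equation}
\label{eq:z}
z=\lambda\left(\frac{1+(1+a)z}{1+2z}\right)^d ,
\end{equation}
which is unique because the right side decreases in $z$. Let $P$ be the stochastic matrix on $\{-1,0,1\}$ whose rows are given by
\[
P(x,y)\ \propto\ e^{-\beta\ind_{\{xy=-1\}}}\,z^{|y|}.
\]
Under $\mu^{\#}_{\beta,\lambda}$ the spin at $o$ has the stationary law of $P$, and the spins of children are drawn independently according to $P$ from the spin of their parent. We have
\[
\kappa:=\min_{x,y}P(x,y)>0,\qquad P(-x,-y)=P(x,y),\qquad P(1,-1)=aP(1,1).
\]
The eigenvalue of $P$ for the eigenvector $(-1,0,1)$ is
\[
\theta:=P(1,1)-P(1,-1)=\frac{(1-a)z}{1+(1+a)z}\in(0,1).
\]
With $b:=(1-a)/(1+a)$ it can also be written as
\begin{equation}
\label{eq:theta}
\theta=b\,\big(P(x,1)+P(x,-1)\big),\qquad x=\pm1 .
\end{equation}

\subsubsection{Time evolution and bad configurations}

Fix $t>0$. Draw $\sigma$ from $\mu^{\#}_{\beta,\lambda}$, and obtain $\sigma^t$ by applying independently at each site the kernel
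\[
p_t(0,0)=1,\qquad p_t(x,\pm x)=\tfrac12(1\pm e^{-2t})\quad\text{for }x\in\{-1,1\}.
\]
We write $\PP$ and $\EE$ for the joint law of the two layers $(\sigma,\sigma^t)$, and $\mu_t=\mu^{\#}_{\beta,\lambda,t}$ for the law of $\sigma^t$. Note that $|\sigma^t_i|=|\sigma_i|$, and put
\[
\tau:=\frac{p_t(1,-1)}{p_t(1,1)}=\tanh t\in(0,1).
\]
By construction the two layers have the \emph{branching property}: given $\sigma_i$, their restrictions to $V\setminus T_i$ and to the branches $\{k\}\cup T_k$, $k\in C(i)$, are independent.

The following is the definition used in \cite{BKK}. A function is local if it depends on finitely many spins, and $\Lambda\Subset V$ means that $\Lambda$ is a finite subset of $V$.

\begin{definition}
\label{def:bad}
A configuration $\eta\in\Omega$ is \emph{bad} for $\mu_t$ if, for some local function $f$ and some $\Lambda_0\Subset V$,
\begin{equation}
\label{eq:bad}
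\limsup_{\Lambda\nearrow V}\ \sup_{\substack{\xi^1,\xi^2\in\Omega\\ \Lambda\subset\Delta\Subset V}}
\big|\mu_t(f\mid\eta_{\Lambda\setminus\Lambda_0}\xi^1_{\Delta\setminus\Lambda})
-\mu_t(f\mid\eta_{\Lambda\setminus\Lambda_0}\xi^2_{\Delta\setminus\Lambda})\big|>0 .
\end{equation}
Otherwise $\eta$ is \emph{good}.
\end{definition}

Enlarging $\Lambda\supset\Lambda_0$ shrinks the set of conditionings in the supremum. The $\limsup$ is therefore a decreasing limit, and may be computed along $\Lambda=D_n$.

\subsection{Results: Badness}

\begin{theorem}
\label{thm:main}
Let $d\geq2$. If $\beta\geq3$, $\lambda\geq2^{d+3}$ and $t\geq1$, then the set of bad configurations for $\mu^{\#}_{\beta,\lambda,t}$ has full measure.
\end{theorem}

For $d\geq4$ this is \cite[Theorem 2.6]{BKK}, with the explicit constants $\beta_b(d)=3$, $\lambda_b(d)=2^{d+3}$ and $t_b(\beta,d)=1$. It is a special case of the following criterion.

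\begin{theorem}
\label{thm:criterion}
Let $d\geq2$, $\beta,\lambda,t>0$ and $g(s)=(1-\theta+\theta s)^d$. If
\begin{equation}
\label{eq:criterion}
g(r/\tau)\leq r\qquad\text{for some }r\in(0,1),
\end{equation}
then $\mu_t$-almost every configuration is bad.
\end{theorem}

\begin{remark}
\label{rem:threshold}
Suppose $d\theta>1$. Since $g(1)=1$ and $g'(1)=d\theta$, there is $r\in(0,1)$ with $g(r)<r$. As $\tau\to1$ for $t\to\infty$, condition \eqref{eq:criterion} holds for all large $t$.
\end{remark}

\subsection{Results: Goodness}

\begin{theorem}
\label{thm:good}
If $d\theta\leq1$, then for every $t>0$, $\mu_t$-almost every configuration is good.
\end{theorem}

Thus almost sure badness at large times is equivalent to $d\theta>1$. Our results concern typical configurations only. The subtree criterion of \cite{BKK} gives further information, since it exhibits individual bad configurations at every activity.

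\section{Proofs: Badness}
\label{sec:badness}

\subsection{Likelihood ratios}
\label{subsec:ratios}

Given $\zeta\in\Omega$ and $N\geq1$, define for $1\leq|i|\leq N$
\[
L_i(x)=\PP\big(\sigma^t=\zeta\text{ on }T_i\cap D_N\mid\sigma_i=x\big),
\qquad R_i=\frac{L_i(-1)}{L_i(1)} .
\]
These quantities depend on $\zeta$ only through its restriction to $T_i$. For $|i|=N$ they equal $1$, and for $|i|<N$ the branching property gives
\begin{equation}
\label{eq:L}
L_i(x)=\prod_{k\in C(i)}\ \sum_{y}P(x,y)\,p_t(y,\zeta_k)\,L_k(y).
\end{equation}
In particular $L_i(x)\geq\kappa^dL_i(x')>0$ for all $x,x'$.

If $\zeta_k=0$, only $y=0$ contributes to the sum, and the factor is the same for $x=1$ and $x=-1$. If $\zeta_k\neq0$, only $y=\pm1$ contribute, and $p_t(-1,\zeta_k)=\tau^{\zeta_k}p_t(1,\zeta_k)$. Hence
\begin{equation}
\label{eq:R}
R_i=\prod_{k\in C(i):\ \zeta_k\neq0}\psi\big(\tau^{\zeta_k}R_k\big),
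\qquad\psi(s)=\frac{a+s}{1+as}.
\end{equation}
The function $\psi$ is concave on $[0,\infty)$, with $\psi(1)=1$ and $\psi'(1)=b$. Therefore
\begin{equation}
\label{eq:tangent}
\psi(s)\leq1+b(s-1)\qquad\text{for all }s\geq0 .
\end{equation}

\subsection{The first-moment bound}

Assume \eqref{eq:criterion}, and fix an integer $m$ with $\tau^m\leq r$. For $\eta\in\Omega$ and $n\geq1$, let $\eta^{n,\pm}$ be equal to $\eta$ on $D_n$ and to $\pm|\eta|$ outside $D_n$. So we keep all holes, and give the particles outside $D_n$ a common sign. Write $R_i^{n,\pm}(\eta)$ for the ratio $R_i$ with $\zeta=\eta^{n,\pm}$ and $N=n+m$, and put
\[
S_v^n(\eta)=R_v^{n,+}(\eta)+\frac1{R_v^{n,-}(\eta)},\qquad 1\leq|v|\leq n .
\]

\begin{lemma}
\label{lem:moment}
For $1\leq|v|\leq n$ we have $\EE\big[S_v^n(\sigma^t)\mid\sigma_v=1\big]\leq2r$.
\end{lemma}

\begin{proof}
Abbreviate $R_i=R_i^{n,+}(\sigma^t)$, and let $\rho_j$ be the maximum of $\EE[R_i\mid\sigma_i=x]$ over $|i|=j$ and $x=\pm1$. Then $\rho_{n+m}=1$. Put $c_j=\tau$ for $j>n$ and $c_j=1/\tau$ for $j\leq n$, so that $\tau^{\zeta_k}\leq c_j$ at every occupied site $k$ with $|k|=j$. For $2\leq j\leq n+m$ and $|i|=j-1$, \eqref{eq:R} and \eqref{eq:tangent} give
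\[
R_i\leq\prod_{k\in C(i)}\Big(1+b\,|\sigma_k|\,(c_jR_k-1)\Big).
\]
Given $\sigma_i=x\in\{-1,1\}$, the factors are nonnegative and independent. By the branching property and \eqref{eq:theta}, each has conditional mean
\[
1+b\sum_{y=\pm1}P(x,y)\big(c_j\,\EE[R_k\mid\sigma_k=y]-1\big)\leq1+\theta(c_j\rho_j-1).
\]
We obtain
\begin{equation}
\label{eq:step}
\rho_{j-1}\leq g(c_j\rho_j).
\end{equation}

The function $g$ is increasing and convex on $[0,\infty)$, with $g(r)\leq g(r/\tau)\leq r$ and $g(1)=1$. Hence $g(s)\leq\max(r,s)$ on $[0,1]$. The first $m$ steps of \eqref{eq:step} have $c_j=\tau$, so they yield $\rho_n\leq\max(r,\tau^m)=r$. The remaining steps preserve this bound because $g(r/\tau)\leq r$. Thus $\rho_{|v|}\leq r$.

Finally, spin-flip symmetry gives $1/R_v^{n,-}(\eta)=R_v^{n,+}(-\eta)$, and so
\[
\EE\big[S_v^n(\sigma^t)\mid\sigma_v=1\big]=\EE[R_v\mid\sigma_v=1]+\EE[R_v\mid\sigma_v=-1]\leq2r .\qedhere
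\]
\end{proof}

\subsection{A condition for badness}

For a vertex $v\neq o$ with parent $w$, let
\[
A_v=\Big\{\eta\in\Omega:\ \eta_w=0\ \text{ and }\ \liminf_{n\to\infty}S_v^n(\eta)<2\Big\}.
\]

\begin{lemma}
\label{lem:bad}
Every $\eta\in A_v$ is bad.
\end{lemma}

\begin{proof}
For $n\geq|v|$ let
\[
\pi^{n,\pm}(x)=\PP\big(\sigma_v=x\mid\sigma^t=\eta^{n,\pm}\text{ on }D_{n+m}\setminus\{v\}\big).
\]
The conditioning forces $\sigma_w=0$. By the branching property, $\pi^{n,\pm}(x)$ is proportional to $P(0,x)L_v(x)$, where $L_v$ is taken with $\zeta=\eta^{n,\pm}$ and $N=n+m$. Consequently
\begin{equation}
\label{eq:posterior}
\frac{\pi^{n,\pm}(-1)}{\pi^{n,\pm}(1)}=R_v^{n,\pm}(\eta)
\qquad\text{and}\qquad\pi^{n,\pm}(x)\geq\kappa^{d+1}.
\end{equation}
For $x\in\{-1,1\}$ consider the local function $f_x(\omega)=\frac12(\omega_v^2+xe^{2t}\omega_v)$. Given $\sigma$ and $\sigma^t_{V\setminus\{v\}}$, the mean of $f_x(\sigma^t)$ is $\frac12(\sigma_v^2+x\sigma_v)=\ind_{\{\sigma_v=x\}}$. Hence
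\[
\pi^{n,\pm}(x)=\mu_t\big(f_x\mid\eta_{D_n\setminus\{v\}}\,(\pm|\eta|)_{D_{n+m}\setminus D_n}\big).
\]
If $\eta$ were good, Definition \ref{def:bad} with $\Lambda_0=\{v\}$ would give $\pi^{n,+}(x)-\pi^{n,-}(x)\to0$ for both values of $x$. By \eqref{eq:posterior} we would then have
\[
S_v^n(\eta)\geq2\sqrt{R_v^{n,+}(\eta)/R_v^{n,-}(\eta)}\longrightarrow2,
\]
contrary to $\eta\in A_v$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:criterion} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:moment}, Fatou's lemma and Markov's inequality,
\[
\PP\Big(\liminf_{n\to\infty}S_v^n(\sigma^t)\geq2\ \Big|\ \sigma_v=1\Big)\leq r .
\]
So if $v$ is a grandchild of $u$, then for every $x\in\{-1,0,1\}$
\[
\PP(\sigma^t\in A_v\mid\sigma_u=x)\geq P(x,0)P(0,1)(1-r)\geq\kappa^2(1-r).
\]
Choose one grandchild $v(u)$ of each vertex $u$ with $|u|=\ell\geq1$. The set $A_{v(u)}$ depends only on the spins in $T_u$. Given $\sigma$ on $D_\ell$, the events $\{\sigma^t\in A_{v(u)}\}$ are therefore independent, and there are at least $d^\ell$ of them. The probability that none occurs is at most $(1-\kappa^2(1-r))^{d^\ell}$, which tends to $0$ as $\ell\to\infty$. Hence $\mu_t(\bigcup_vA_v)=1$, and Lemma \ref{lem:bad} completes the proof.
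\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The fraction in \eqref{eq:z} exceeds $\frac12$, so $z\geq2^{-d}\lambda\geq8$. Thus
\[
1-\theta=\frac{1+2az}{1+(1+a)z}\leq\frac1z+2a\leq\frac18+2e^{-3}<\frac14 .
\]
Moreover $\tau\geq\tanh1>\frac34$. With $r=\frac14$ we get
\[
g(r/\tau)\leq g(\tfrac13)=(1-\tfrac23\theta)^d\leq2^{-d}\leq r,
\]
and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Proofs: Goodness}
\label{sec:goodness}

Here we use the notation of Subsection \ref{subsec:ratios} and the usual contraction argument for the logarithm of the ratios, as in \cite{Lyons,PemPer}.

\begin{proof}[Proof of Theorem \ref{thm:good}]
Since $a\leq\psi\leq1/a$, we always have $|\log R_i|\leq d\beta$. For $1\leq|i|\leq n$ let $X_i^n(\eta)$ be the supremum of $|\log R_i-\log R_i'|$, where the two ratios are computed with a common $N\geq n$ from two configurations that agree with $\eta$ on $D_n$. As $n\to\infty$ it decreases to a limit $X_i(\eta)\leq2d\beta$, which depends only on the spins of $\eta$ in $T_i$.

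The odd function $\varphi(s)=\log\psi(e^s)$ has derivative
\[
\varphi'(s)=\frac{\sinh\beta}{\cosh\beta+\cosh s},
\]
which is even, strictly decreasing in $|s|$, and equal to $b$ at $0$. Over an interval of length $s$, the function $\varphi$ therefore increases by at most $\chi(s):=2\varphi(s/2)$. On $[0,\infty)$ the function $\chi$ is increasing and concave, and $\chi(s)<bs$ for $s>0$. From \eqref{eq:R}, letting $n\to\infty$,
\[
X_i(\eta)\leq\sum_{k\in C(i)}|\eta_k|\,\chi\big(X_k(\eta)\big).
\]
The number $M=\max_{x=\pm1}\EE[X_i(\sigma^t)\mid\sigma_i=x]$ is finite and the same for all $i\neq o$. Jensen's inequality and \eqref{eq:theta} give $M\leq d\,(\theta/b)\,\chi(M)$. If $M$ were positive, this would imply $M<d\theta M\leq M$. So $M=0$, and $\mu_t$-almost every $\eta$ satisfies $X_i(\eta)=0$ at all occupied sites $i\neq o$.

Fix such an $\eta$, a local function $f$ and $\Lambda_0\Subset V$. Choose $\ell$ such that $D_{\ell-1}$ contains $\Lambda_0$ and the sites on which $f$ depends. In \eqref{eq:bad} we may take $\Lambda=D_n$ with $n\geq\ell$. We may also take $\Delta=D_N$ with $N\geq n$, since a conditional expectation for a general $\Delta$ is an average of those for a larger ball.

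Let $\zeta$ agree with $\eta$ on $D_n$, and condition on $\sigma^t=\zeta$ on $D_N\setminus\Lambda_0$. The resulting law of the two layers on $D_\ell$ is proportional to a weight that depends only on $\eta$, multiplied by $\prod_{|k|=\ell}L_k(\sigma_k)$. The conditioning fixes $|\sigma_k|=|\eta_k|$ for $|k|=\ell$, so this product is a constant multiple of $\prod_{|k|=\ell,\,\sigma_k=-1}R_k$. The conditional expectation of $f$ is thus a fixed continuous function of the finitely many numbers $\log R_k$ with $|k|=\ell$ and $\eta_k\neq0$. These lie in $[-d\beta,d\beta]$ and vary by at most $X_k^n(\eta)\to0$. By uniform continuity the limit in \eqref{eq:bad} is zero, and $\eta$ is good.
\end{proof}

\end{document}
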